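\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\du}{\mathrm{d}}
\newcommand{\binf}{\boldsymbol{\infty}}
\DeclareMathOperator{\ind}{ind}

\title[One involution for singularities and boundary conditions]{One involution for inverse square singularities and \\ eigenparameter dependent boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Guliyev constructed two mutually inverse Darboux-type transformations that remove and add the smallest eigenvalue of a Schr\"{o}dinger operator on an interval, each endpoint of which carries an inverse square singularity or a rational Herglotz--Nevanlinna boundary condition. We give a short self-contained proof of his theorem. Both transformations are instances of one involution, and all the spectral assertions are read off from one Wronskian identity. No high-energy asymptotics, infinite products or operator theory are needed. The same involution reduces the characterization of the spectral data directly to the classical case of constant boundary conditions.
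\end{abstract}
\maketitle

\tableofcontents

\section{Introduction} \label{sec:introduction}

A Darboux transformation of a Schr\"{o}dinger equation on an interval changes the nature of its endpoints. Churchill~\cite{C42} used this to pass between constant and eigenparameter dependent boundary conditions, and Crum~\cite{C55} showed that repeated transformations create singularities of the form $\ell(\ell+1)x^{-2}$. These observations were developed into methods of inverse spectral theory by Carlson~\cite{C93} for singularities, and by Binding, Browne and Watson~\cite{BBW02} and Guliyev~\cite{G17} for boundary conditions containing rational Herglotz--Nevanlinna functions.

In~\cite{G20} Guliyev placed both kinds of endpoints on one scale, indexed by the integers. The main result of that paper \cite[Theorems 3.2--3.4]{G20} concerns two transformations. The first lowers the indices of both endpoints and removes the smallest eigenvalue. The second raises both indices and adds a prescribed eigenvalue with a prescribed norming constant. The result states that they are mutually inverse and gives their effect on all the norming constants. (Our references are to the arXiv version of January 2020.)

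The proof in~\cite{G20} begins with removal. A separate argument by contradiction, taken from~\cite{G19}, shows that the smallest eigenvalue does disappear. The norming constants are compared through the Hadamard product of the characteristic function, which rests on high-energy asymptotics of solutions for both kinds of endpoints \cite{G17}, \cite{KST10}. For the addition of an eigenvalue, the inversion theorem and three supporting lemmas, the reader is referred to arguments in \cite{C93} and \cite{G17}. Related transformations have since been studied in \cite{B25} and \cite{PS24}, but we know of no other proof of this theorem.

The aim of the present paper is to give a simpler proof, with all the details. Apart from elementary facts about differential equations and rational functions, it uses only Hardy's inequalities. There are two main simplifications. First, we transform solutions only in the direction that \emph{raises} the indices. There the new regular solutions are obtained by applying a first-order differential expression, with no division by $\lambda - \mu$ and no exceptional value of $\lambda$, and the characteristic function is simply multiplied by $\mu - \lambda$. Since the transformation is an involution, this one identity gives addition, removal and inversion together. Second, the necessary positivity comes from a trapping argument at a fixed point $x$. As $\lambda$ grows, the logarithmic derivatives of the two regular solutions move towards each other, so neither can blow up before they meet at the smallest eigenvalue. This works in the same way for all kinds of endpoints.

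Most of the ingredients are known. The commutation formulas of Subsection~\ref{ss:involution}, including the Wronskian identity, are classical \cite{C55}, \cite{D78}. Their use at a singular endpoint, in both directions, can be found in Kostenko, Sakhnovich and Teschl~\cite[Section~3]{KST12}; see also~\cite{PS24}. The monotonicity behind the trapping argument is standard and is used at an endpoint in \cite[Subsection~2.4]{G17}. The statements of Lemmas~\ref{lem:singular}, \ref{lem:lagrange} and~\ref{lem:herglotz} go back to \cite{C93}, \cite{G17} and \cite{BBW02}, \cite{G17} respectively, and our proof of the last one is a step of Stieltjes' continued fraction algorithm.

Section~\ref{sec:preliminaries} fixes the notation and establishes three facts about regular solutions. The main theorem, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:transformations}. In Section~\ref{sec:applications} we apply the involution to the asymptotics and the characterization of the spectral data \cite[Theorems 4.3 and 4.7]{G20}. We deduce them from the classical theorem for constant boundary conditions, bypassing the results of~\cite{G17} on which the original deduction is based.

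\section{Preliminaries} \label{sec:preliminaries}

\subsection{Notation} \label{ss:notation}

We keep the setting of~\cite{G20}. A rational Herglotz--Nevanlinna function is a real rational function mapping the upper half-plane into its closure. Equivalently, it has the form
\begin{equation} \label{eq:f}
  f(\lambda) = h_0 \lambda + h + \sum_{k=1}^d \frac{\delta_k}{h_k - \lambda}
\end{equation}
with real coefficients, $h_0 \ge 0$, $\delta_k > 0$, and distinct $h_k$. Put
\begin{equation*}
  \ind f := \begin{cases} 2d + 1, & h_0 > 0, \\ 2d, & h_0 = 0, \end{cases} \qquad
  f_\downarrow(\lambda) := \prod_{k=1}^d (h_k - \lambda) \cdot \begin{cases} 1/h_0, & h_0 > 0, \\ 1, & h_0 = 0, \end{cases}
\end{equation*}
$f_\uparrow := f f_\downarrow$, and $\ell_f := -1$. The polynomials $f_\uparrow$ and $f_\downarrow$ have no common zeros. The set $\mathfrak{B}$ consists of these functions and the symbols $\binf_0, \binf_1, \ldots$. For $f = \binf_n$ put $\ind f := -n-1$ and $\ell_f := n$. For $f = \binf_0$ also put $f_\uparrow := -1$ and $f_\downarrow := 0$.

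A \emph{problem} $P = \mathscr{P}(q, f, F)$ is given by a real $q \in \mathscr{L}_2(0, \pi)$ and $f, F \in \mathfrak{B}$. Its equation is
\begin{equation} \label{eq:SL}
  -y'' + V y = \lambda y, \qquad V(x) := \frac{\ell_f (\ell_f + 1)}{x^2} + \frac{\ell_F (\ell_F + 1)}{(\pi - x)^2} + q(x).
\end{equation}
Its \emph{regular solutions} $\varphi_\lambda = \varphi(\cdot, \lambda)$ and $\psi_\lambda = \psi(\cdot, \lambda)$ are specified by
\begin{equation*}
  \varphi_\lambda(0) = f_\downarrow(\lambda), \quad \varphi'_\lambda(0) = -f_\uparrow(\lambda), \qquad \psi_\lambda(\pi) = F_\downarrow(\lambda), \quad \psi'_\lambda(\pi) = F_\uparrow(\lambda)
\end{equation*}
at endpoints of index at least $-1$, and by
\begin{equation*}
  \varphi_\lambda(x) \sim \frac{x^{\ell_f + 1}}{(2 \ell_f + 1)!!} \quad (x \to 0), \qquad \psi_\lambda(x) \sim \frac{(\pi - x)^{\ell_F + 1}}{(2 \ell_F + 1)!!} \quad (x \to \pi)
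\end{equation*}
at endpoints of index at most $-1$. The two rules agree for the Dirichlet condition $\binf_0$. The \emph{eigenvalues} of $P$ are the zeros of the \emph{characteristic function}
\begin{equation*}
  \chi(\lambda) := W(\varphi_\lambda, \psi_\lambda), \qquad \text{where } W(y, z) := y z' - y' z.
\end{equation*}

A dot denotes the derivative in $\lambda$. We write $I$ for the interval $(0, \pi)$ together with those of its endpoints whose index is nonnegative. The reflection $x \mapsto \pi - x$ exchanges $(f, \varphi)$ with $(F, \psi)$, so statements about one endpoint need only be proved at $0$.

\subsection{Solutions near an endpoint of negative index} \label{ss:singular}

We use Hardy's inequalities \cite[Theorems 327 and 328]{HLP} in the following form: if $p \in \mathscr{L}_2(0,1)$, then $x^{-1} \int_0^x |p(t)| \,\du t$ and $\int_x^1 t^{-1} |p(t)| \,\du t$ belong to $\mathscr{L}_2(0,1)$.

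\begin{lemma} \label{lem:singular}
Let $\ell := \ell_f \ge 0$. The solution $\varphi$ exists and is unique, and $\varphi$, $\varphi'$ are entire in $\lambda$. Every nontrivial solution $y$ of~\eqref{eq:SL} satisfies $y \sim c x^m$ as $x \to 0$ with $c \ne 0$, where $m = \ell + 1$ if $y$ is a multiple of $\varphi_\lambda$ and $m = -\ell$ otherwise. If $m \ne 0$, then
\begin{equation} \label{eq:log}
  \frac{y'(x)}{y(x)} = \frac{m}{x} + r(x), \qquad r(x) \to 0 \text{ as } x \to 0, \qquad \frac{r(x)}{x} \in \mathscr{L}_2 \text{ near } 0.
\end{equation}
\end{lemma}
\begin{proof}
Put $p := V - \ell(\ell+1) x^{-2} - \lambda \in \mathscr{L}_2(0,1)$. For either value of $m$, the substitution $y = x^m z$ turns~\eqref{eq:SL} into
\begin{equation} \label{eq:z}
  (x^{2m} z')' = x^{2m} p z.
\end{equation}
For $m = \ell + 1$ we solve this in the form
\begin{equation*}
  z(0) = 1, \qquad z'(x) = \int_0^x (t/x)^{2m} p(t) z(t) \,\du t.
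\end{equation*}
After one integration this is a Volterra equation whose kernel is bounded by $|p(t)|$. Successive approximations therefore converge uniformly for $x \in [0,1]$ and bounded $\lambda$. This produces $\varphi$, shows that $\varphi$ and $\varphi'$ are entire, and gives $|z'(x)| \le C \int_0^x |p(t)| \,\du t$.

If $y$ is not a multiple of $\varphi_\lambda$, then $(y / \varphi_\lambda)'$ is a nonzero multiple of $\varphi_\lambda^{-2}$. Integration gives $y \sim c x^{-\ell}$, which also proves the uniqueness of $\varphi$. Now $z = x^{\ell} y$ is bounded on $(0,1]$, and for $\ell \ge 1$ integration of~\eqref{eq:z} over $(x, 1)$ gives
\begin{equation*}
  |z'(x)| \le C x^{2\ell} + C \int_x^1 (x/t)^{2\ell} |p(t)| \,\du t \le C x + C \int_x^1 \frac{x}{t} |p(t)| \,\du t.
\end{equation*}
In both cases $z' \to 0$ by dominated convergence, and $z'/x \in \mathscr{L}_2(0,1)$ by Hardy's inequalities. Since $r = z'/z$, this proves~\eqref{eq:log}.
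\end{proof}

In particular, for $\ell_f \ge 1$ only the multiples of $\varphi_\lambda$ are square integrable near $0$, so the eigenvalues defined above are the usual ones.

\subsection{Norming constants} \label{ss:norming}

At an eigenvalue $\lambda_n$ we have $\psi_{\lambda_n} = \beta_n \varphi_{\lambda_n}$ with $\beta_n \ne 0$. The corresponding \emph{norming constant} is
\begin{equation*}
  \gamma_n := \int_0^\pi \varphi_{\lambda_n}^2 \,\du x + (\dot f f_\downarrow^2)(\lambda_n) + \beta_n^{-2} (\dot F F_\downarrow^2)(\lambda_n).
\end{equation*}
Here $\dot f f_\downarrow^2$ and $\dot F F_\downarrow^2$ are polynomials, nonnegative on $\mathbb{R}$. Throughout this subsection, boundary terms are omitted at endpoints of negative index. The formula is the squared norm of the eigenvector in \cite[Subsection~2.3]{G20}, written out explicitly.

\begin{lemma} \label{lem:lagrange}
The zeros of $\chi$ are real and simple, $\gamma_n > 0$, and
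\begin{equation} \label{eq:chi_beta_gamma}
  \dot\chi(\lambda_n) = \beta_n \gamma_n.
\end{equation}
For fixed $x \in I$, the function $a := \varphi'/\varphi$ is nonincreasing and the function $b := \psi'/\psi$ is nondecreasing in $\lambda$ on every real interval where it is finite.
\end{lemma}
\begin{proof}
Integrating $W(\varphi_\lambda, \varphi_\kappa)' = (\lambda - \kappa) \varphi_\lambda \varphi_\kappa$, with the value at $0$ supplied by the initial conditions or by Lemma~\ref{lem:singular}, we get
\begin{equation*}
  \frac{W(\varphi_\lambda, \varphi_\kappa)(x)}{\lambda - \kappa} = \frac{f(\lambda) - f(\kappa)}{\lambda - \kappa} f_\downarrow(\lambda) f_\downarrow(\kappa) + \int_0^x \varphi_\lambda \varphi_\kappa \,\du t.
\end{equation*}
For $\kappa = \overline{\lambda} \ne \lambda$ and $0 < x < \pi$ this is positive, while by reflection the same quotient for $\psi$ is negative. So $\psi_\lambda$ is not a multiple of $\varphi_\lambda$ for nonreal $\lambda$. Letting $\kappa \to \lambda$ instead, we obtain
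\begin{equation*}
  W(\dot\varphi, \varphi) = \dot f f_\downarrow^2 + \int_0^x \varphi^2 \,\du t, \qquad W(\psi, \dot\psi) = \dot F F_\downarrow^2 + \int_x^\pi \psi^2 \,\du t.
\end{equation*}
The left-hand sides are $-\varphi^2 \dot a$ and $\psi^2 \dot b$, which gives the monotonicity. Finally, $\gamma_n > 0$ because $\lambda_n$ is real, and at $\lambda_n$
\begin{equation*}
  \dot\chi = W(\dot\varphi, \psi) + W(\varphi, \dot\psi) = \beta_n W(\dot\varphi, \varphi) + \beta_n^{-1} W(\psi, \dot\psi) = \beta_n \gamma_n \ne 0. \qedhere
\end{equation*}
\end{proof}

\subsection{Positivity of regular solutions} \label{ss:positivity}

Here is the trapping argument announced in the introduction.

\begin{lemma} \label{lem:positive}
Every problem has a smallest eigenvalue $\lambda_0$. For $\lambda \le \lambda_0$ the solutions $\varphi_\lambda$ and $\psi_\lambda$ are positive on $I$; in particular, $f$ and $F$ have no poles in $(-\infty, \lambda_0]$. For $\lambda < \lambda_0$ we have $\chi(\lambda) < 0$ and $b < a$ on $I$.
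\end{lemma}
\begin{proof}
First let $\lambda$ be near $-\infty$, where every function~\eqref{eq:f} is bounded above and has $f_\downarrow > 0$. Put $\rho(x) := \int_0^x q \,\du t + C (2x - \pi)$. If $C$ is large enough, then for all such $\lambda$ we have $\varphi > 0$, $a > \rho$ near $0$ and $\psi > 0$, $b < \rho$ near $\pi$, by the initial conditions or by~\eqref{eq:log}. As long as $\varphi > 0$,
\begin{equation*}
  (a - \rho)' = (V - q) - 2C - \lambda - a^2.
\end{equation*}
The right-hand side is continuous, and if $\lambda < -2C - \max \rho^2$ it is positive wherever $a = \rho$. Thus $a$ cannot come down to $\rho$, and hence $\varphi$ cannot reach zero. So $\varphi > 0$ and $a > \rho$ on $I$. In the same way, moving to the left from $\pi$, we get $\psi > 0$ and $b < \rho$ on $I$. Therefore $\chi = \varphi \psi (b - a) < 0$ near $-\infty$.

Let $\lambda_0$ be the smallest zero of $\chi$, or $+\infty$ if there is none. Fix $x \in I$, and suppose that the smallest real zero $\kappa$ of $\varphi(x, \cdot) \psi(x, \cdot)$ exists and satisfies $\kappa \le \lambda_0$. For $\lambda < \kappa$ we have $\chi < 0$, so $b < a$. Since $b$ is nondecreasing and $a$ is nonincreasing, both stay bounded as $\lambda \uparrow \kappa$. Hence the solution $\varphi_\kappa$ or $\psi_\kappa$ that vanishes at $x$ also has zero derivative there, which is impossible.

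It remains to see that $\lambda_0$ is finite. Fix a nonzero real $\eta \in C_c^\infty(0, \pi)$. For $\lambda < \lambda_0$, the equation $a' + a^2 = V - \lambda$ gives
\begin{equation*}
  \int_0^\pi \left( (\eta')^2 + (V - \lambda) \eta^2 \right) \du x = \int_0^\pi (\eta' - a \eta)^2 \,\du x \ge 0,
\end{equation*}
and this bounds $\lambda$ from above.
\end{proof}

From now on the eigenvalues are numbered in increasing order, starting with $\lambda_0$.

\section{Transformations} \label{sec:transformations}

\subsection{Transformation of boundary conditions and singularities} \label{ss:herglotz}

For real $\mu$ and $\tau$, the endpoint transformations of~\cite{G20} are
\begin{align*}
  \widehat{\boldsymbol{\Theta}}(\mu, f) &:= \begin{cases} \dfrac{\mu - \lambda}{f(\lambda) - f(\mu)} - f(\mu), & \ind f \ge 1, \\ \binf_{-\ind f}, & \ind f \le 0, \end{cases} \\
  \widetilde{\boldsymbol{\Theta}}(\mu, \tau, g) &:= \begin{cases} \dfrac{\mu - \lambda}{g(\lambda) - \tau} - \tau, & \ind g \ge 0, \\ -\tau, & \ind g = -1, \\ \binf_{-\ind g - 2}, & \ind g \le -2. \end{cases}
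\end{align*}
On the symbols they are the shifts between $\binf_n$ and $\binf_{n+1}$. To treat the other cases, let $\mathscr{R}_\mu$ be the set of functions~\eqref{eq:f} without poles in $(-\infty, \mu]$.

\begin{lemma} \label{lem:herglotz}
The maps $\widehat{\boldsymbol{\Theta}}(\mu, \cdot)$ and $\widetilde{\boldsymbol{\Theta}}(\mu, \tau, \cdot)$ are mutually inverse bijections between
\begin{equation*}
  \{ f \in \mathscr{R}_\mu \colon f(\mu) = -\tau \} \qquad \text{and} \qquad \{ g \in \mathscr{R}_\mu \colon g(\mu) < \tau \} \cup \{ \binf_0 \}.
\end{equation*}
Corresponding elements satisfy $\ind f = \ind g + 1$ and
\begin{equation} \label{eq:polynomials}
  f_\downarrow = \tau g_\downarrow - g_\uparrow, \qquad f_\uparrow = (\lambda - \mu) g_\downarrow - \tau f_\downarrow.
\end{equation}
\end{lemma}
\begin{proof}
The constant $f = -\tau$ corresponds to $g = \binf_0$, and the claims are clear for this pair. For the other elements, both formulas say that
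\begin{equation} \label{eq:s}
  \frac{f(\lambda) + \tau}{\lambda - \mu} = \frac{1}{\tau - g(\lambda)} =: s(\lambda).
\end{equation}
Let $\mathscr{S}$ be the set of functions in $\mathscr{R}_\mu$ that are positive on $(-\infty, \mu]$, that is, the nonzero ones with no linear term and a nonnegative constant term. The map $g \mapsto 1/(\tau - g)$ is a bijection onto $\mathscr{S}$, because $\zeta \mapsto 1/(\tau - \zeta)$ is an automorphism of the upper half-plane taking $(-\infty, \tau)$ onto $(0, +\infty)$. The map $f \mapsto (f + \tau)/(\lambda - \mu)$ is also a bijection onto $\mathscr{S}$, because
\begin{equation*}
  \frac{f(\lambda) - f(\mu)}{\lambda - \mu} = h_0 + \sum_{k=1}^d \frac{\delta_k}{(h_k - \mu)(h_k - \lambda)}.
\end{equation*}

The function $g$ has the same degree $d$ as $s$, and it has a pole at infinity exactly when $h_0 = 0$. Hence $\ind g = \ind f - 1$. The polynomial $\tau g_\downarrow - g_\uparrow = g_\downarrow / s$ is positive at $\mu$, and its zeros are $h_1, \ldots, h_d$, all simple. If $h_0 > 0$, its leading coefficient is $\pm 1/h_0$, as $s(\infty) = h_0$. If $h_0 = 0$, it is that of $-g_\uparrow$, namely $\pm 1$. So this polynomial is $f_\downarrow$, and the formula for $f_\uparrow$ follows from~\eqref{eq:s}.
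\end{proof}

\subsection{The involution} \label{ss:involution}

Let $\mu \in \mathbb{R}$ lie below all poles of $f$ and $F$, and let $v$ be a solution of~\eqref{eq:SL} with $\lambda = \mu$ that is positive on $I$. Put
\begin{equation} \label{eq:V_star}
  w := \frac{v'}{v}, \qquad D y := y' - w y, \qquad V^* := V - 2 w' = 2 w^2 + 2 \mu - V,
\end{equation}
where we used $w' + w^2 = V - \mu$. For solutions $y$, $z$ of~\eqref{eq:SL} with the same $\lambda$, this equation gives
\begin{equation} \label{eq:factor}
  (Dy)' + w Dy = (\mu - \lambda) y,
\end{equation}
and consequently
\begin{equation} \label{eq:wronskian}
  W(Dy, Dz) = (\mu - \lambda)(z Dy - y Dz) = (\lambda - \mu) W(y, z).
\end{equation}
Differentiating~\eqref{eq:factor} shows that $Dy$ solves~\eqref{eq:SL} with $V^*$ in place of $V$. So does $1/v$ for $\lambda = \mu$, since $-w' + w^2 = V^* - \mu$.

We say that
\begin{itemize}
\item $v$ \emph{lowers at $0$} if it is a multiple of $\varphi_\mu$; then we put $f^* := \widehat{\boldsymbol{\Theta}}(\mu, f)$;
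\item $v$ \emph{raises at $0$} if it is not a multiple of $\varphi_\mu$ and, when $\ind f \ge 0$, satisfies $-w(0) > f(\mu)$; then we put $f^* := \widetilde{\boldsymbol{\Theta}}(\mu, -w(0), f)$.
\end{itemize}
The value $w(0)$ is not needed when $\ind f \le -2$. At $\pi$ we make the same definitions with $\psi_\mu$, $F$, $w(\pi)$ in place of $\varphi_\mu$, $f$, $-w(0)$. We call $v$ a \emph{seed} for $P$ if it lowers or raises at each endpoint. By Lemma~\ref{lem:herglotz}, $f^*$ and $F^*$ then belong to $\mathfrak{B}$ and have no poles in $(-\infty, \mu]$, and each index is lowered or raised by one, as the names suggest.

\begin{lemma} \label{lem:involution}
Let $v$ be a seed for $P$. Then $V^*$ is the potential in~\eqref{eq:SL} of a problem $P^* = \mathscr{P}(q^*, f^*, F^*)$ with $q^* \in \mathscr{L}_2(0, \pi)$. The function $1/v$ is a seed for $P^*$, of the opposite type at each endpoint, and it transforms $P^*$ back into $P$. Moreover, for all $\lambda$,
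\begin{equation} \label{eq:raising}
  \varphi^* = D \varphi \ \text{ if $v$ raises at $0$}, \qquad \psi^* = -D \psi \ \text{ if $v$ raises at $\pi$}.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:V_star}, $V^*$ is locally square integrable in $(0, \pi)$, and replacing $(V, w)$ by $(V^*, -w)$ gives back $V$. The remaining assertions concern one endpoint at a time. Reflection changes the signs of $w$ and $D$, so it is enough to consider $0$.

\emph{Case 1: $\ind f \ge 0$, or $f = \binf_0$ and $v$ raises.} Here $V \in \mathscr{L}_2$ near $0$ and $v(0) > 0$. Thus $w$ is bounded and $V^* \in \mathscr{L}_2$ near $0$, in agreement with $\ind f^* \ge -1$. Put $\tau := -w(0)$; the corresponding number for $1/v$ is $-\tau$.

If $v$ lowers, then $f(\mu) = \tau$. Lemma~\ref{lem:herglotz}, with $-\tau$ for $\tau$, shows that $1/v$ raises and restores $f$. If $v$ raises, the same lemma with $(f^*, f)$ for $(f, g)$ gives $f^*(\mu) = -\tau$, so $1/v$ lowers and restores $f$. In this situation \eqref{eq:factor} and~\eqref{eq:polynomials} give
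\begin{equation*}
  (D\varphi)(0) = \tau f_\downarrow - f_\uparrow = f^*_\downarrow, \qquad (D\varphi)'(0) = (\mu - \lambda) f_\downarrow + \tau f^*_\downarrow = -f^*_\uparrow,
\end{equation*}
that is, $D\varphi = \varphi^*$.

\emph{Case 2: all other cases.} Here $\ell := \ell_f \ge 0$, and $v \sim c x^m$ with $m \ne 0$ by Lemma~\ref{lem:singular}. Up to terms that are square integrable near $0$, we have $V = m(m-1) x^{-2}$ and, by~\eqref{eq:log}, $w^2 = m^2 x^{-2}$. Hence, up to such terms, $V^* = m(m+1) x^{-2}$.

If $v$ lowers, then $m = \ell + 1 = \ell_{f^*}$. If $v$ raises, then $m = -\ell = -\ell_{f^*} - 1$. In both situations $m(m+1) = \ell_{f^*} (\ell_{f^*} + 1)$, as required. By Lemma~\ref{lem:singular}, the solution $1/v \sim c^{-1} x^{-m}$ is of the opposite type, so it restores $f$. Finally, if $v$ raises, then \eqref{eq:log} gives
\begin{equation*}
  D\varphi = \left( \frac{\varphi'}{\varphi} - w \right) \varphi \sim \frac{2\ell + 1}{x} \cdot \frac{x^{\ell + 1}}{(2\ell + 1)!!} = \frac{x^{\ell}}{(2\ell - 1)!!},
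\end{equation*}
and again $D\varphi = \varphi^*$.
\end{proof}

Thus $(P, v) \mapsto (P^*, 1/v)$ is an involution. Proportional seeds give the same $P^*$.

Seeds are supplied by Lemma~\ref{lem:positive}. The eigenfunction $\varphi_{\lambda_0}$ is a seed that lowers at both endpoints. For $\mu < \lambda_0$, every nonzero combination
\begin{equation} \label{eq:seeds}
  v = c_1 \varphi_\mu + c_2 \psi_\mu, \qquad c_1, c_2 \ge 0,
\end{equation}
is a seed. Indeed, it is positive on $I$, and there $w$ is a weighted mean of $a$ and $b$, where $b < a$. Hence $v$ raises at $0$ if $c_2 > 0$ and lowers there if $c_2 = 0$, and similarly at $\pi$ with $c_1$.

\subsection{Removing and adding an eigenvalue} \label{ss:main}

Define $\widehat{\mathbf{T}}(P)$ to be $P^*$ for the seed $\varphi_{\lambda_0}$. For $\mu < \lambda_0$ and $\nu > 0$, define $\widetilde{\mathbf{T}}(\mu, \nu, P)$ to be $P^*$ for the seed
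\begin{equation} \label{eq:u}
  u := \psi_\mu - \frac{\chi(\mu)}{\nu} \varphi_\mu,
\end{equation}
which raises at both endpoints because $\chi(\mu) < 0$. Both transformations are well defined by Lemma~\ref{lem:involution}. The new potentials are
\begin{align*}
  \widehat{q} &= q - 2 \left( \frac{\varphi'_{\lambda_0}}{\varphi_{\lambda_0}} \right)' - \frac{2 (\ell_f + 1)}{x^2} - \frac{2 (\ell_F + 1)}{(\pi - x)^2}, \\
  \widetilde{q} &= q - 2 \left( \frac{u'}{u} \right)' + \frac{2 (\ell_{f^*} + 1)}{x^2} + \frac{2 (\ell_{F^*} + 1)}{(\pi - x)^2},
\end{align*}
so these are the transformations of~\cite{G20}.

\begin{remark}
In the version of~\cite{G20} that we cite, \eqref{eq:u} is printed with a plus sign, which has to be corrected. For $\mathscr{P}(0, \binf_0, \binf_0)$ and $\mu = 0$ it would give the function $\pi - x - \pi x / \nu$, which has a zero in $(0, \pi)$.
\end{remark}

\begin{theorem}[{\cite[Theorems 3.2--3.4]{G20}}] \label{thm:main}
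Let $P$ be a problem with eigenvalues $\lambda_n$ and norming constants $\gamma_n$.
\begin{enumerate}
\item[(i)] For $\mu < \lambda_0$ and $\nu > 0$, the problem $\widetilde{P} := \widetilde{\mathbf{T}}(\mu, \nu, P)$ has the eigenvalues and norming constants
\begin{equation*}
  \widetilde{\lambda}_0 = \mu, \quad \widetilde{\gamma}_0 = \nu, \qquad \widetilde{\lambda}_{n+1} = \lambda_n, \quad \widetilde{\gamma}_{n+1} = (\lambda_n - \mu) \gamma_n \quad (n \ge 0),
\end{equation*}
and $\widehat{\mathbf{T}}(\widetilde{P}) = P$.
\item[(ii)] The problem $\widehat{P} := \widehat{\mathbf{T}}(P)$ has the eigenvalues and norming constants
\begin{equation*}
  \widehat{\lambda}_n = \lambda_{n+1}, \qquad \widehat{\gamma}_n = \frac{\gamma_{n+1}}{\lambda_{n+1} - \lambda_0} \quad (n \ge 0),
\end{equation*}
and $\widetilde{\mathbf{T}}(\lambda_0, \gamma_0, \widehat{P}) = P$.
\end{enumerate}
\end{theorem}
\begin{proof}
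Consider any problem and any seed $v$ for it that raises at both endpoints. By \eqref{eq:raising} and~\eqref{eq:wronskian},
\begin{equation} \label{eq:key}
  \chi^*(\lambda) = W(D\varphi, -D\psi) = (\mu - \lambda) \chi(\lambda).
\end{equation}
The zeros of $\chi^*$ are simple. So $\chi(\mu) \ne 0$, and the spectrum gains exactly the point $\mu$. At an old eigenvalue $\lambda_n$, applying $D$ to $\psi = \beta_n \varphi$ gives $\psi^* = -\beta_n \varphi^*$. By~\eqref{eq:chi_beta_gamma}, the new norming constant there is
\begin{equation} \label{eq:gamma_star}
  \frac{(\mu - \lambda_n) \dot\chi(\lambda_n)}{-\beta_n} = (\lambda_n - \mu) \gamma_n.
\end{equation}
Let $\nu^*$ be the norming constant at the new eigenvalue $\mu$. By \eqref{eq:chi_beta_gamma} and~\eqref{eq:key}, $\psi^*_\mu = \beta \varphi^*_\mu$ with $\beta = -\chi(\mu) / \nu^*$. This says that $D(\psi_\mu + \beta \varphi_\mu) = 0$. The kernel of $D$ is spanned by $v$, and $\varphi_\mu$, $\psi_\mu$ are linearly independent, so
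\begin{equation} \label{eq:recover}
  v \ \text{ is a multiple of } \ \psi_\mu - \frac{\chi(\mu)}{\nu^*} \varphi_\mu.
\end{equation}

To prove (i), apply this to $P$ and $u$. Comparison of \eqref{eq:recover} with~\eqref{eq:u} gives $\nu^* = \nu$, which completes the list of spectral data. The seed $1/u$ lowers at both endpoints, so it is an eigenfunction of $\widetilde{P}$ for its smallest eigenvalue $\mu$. Thus $\widehat{\mathbf{T}}(\widetilde{P}) = P$ by Lemma~\ref{lem:involution}.

To prove (ii), apply it to $\widehat{P}$ and $1/\varphi_{\lambda_0}$. By Lemma~\ref{lem:involution}, this seed raises at both endpoints and transforms $\widehat{P}$ into $P$. Here $\mu = \lambda_0$ and $\nu^* = \gamma_0$. So \eqref{eq:key} and~\eqref{eq:gamma_star} give the spectral data of $\widehat{P}$, and \eqref{eq:recover} shows that our seed is proportional to the one defining $\widetilde{\mathbf{T}}(\lambda_0, \gamma_0, \widehat{P})$.
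\end{proof}

The argument also shows that the spectrum is infinite, since every problem has an eigenvalue and $\widehat{\mathbf{T}}$ removes exactly one.

\section{Some applications} \label{sec:applications}

For integers $M$ and $N$, let $\mathcal{P}(M, N)$ be the set of problems with $\ind f = M$ and $\ind F = N$. Theorem~\ref{thm:main} relates $\mathcal{P}(M, N)$ to $\mathcal{P}(M+1, N+1)$. The two extreme seeds in~\eqref{eq:seeds} move along the other diagonal, as the transformations of \cite{BBW02}, \cite{C93}, \cite{G17} do when one endpoint carries a constant boundary condition. With both moves, every problem can be reduced to a classical one.

\subsection{Isospectral transformations} \label{ss:isospectral}

\begin{lemma} \label{lem:isospectral}
Fix $\mu \in \mathbb{R}$. The seed $\psi_\mu$ defines a bijection from the problems in $\mathcal{P}(M, N)$ with $\lambda_0 > \mu$ onto the problems in $\mathcal{P}(M+1, N-1)$ with $\lambda_0 > \mu$. It preserves the eigenvalues and multiplies $\gamma_n$ by $\lambda_n - \mu$.
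\end{lemma}
\begin{proof}
The seed $\psi_\mu$ raises at $0$ and its reciprocal raises at $\pi$. So \eqref{eq:raising} gives $\varphi^* = D\varphi$ and $\psi = -(\psi^*)' - w \psi^*$. By~\eqref{eq:factor} for the reciprocal seed, $D\psi = (\lambda - \mu) \psi^*$. Hence $\chi^* = \chi$ by~\eqref{eq:wronskian}, and $\beta^*_n = \beta_n / (\lambda_n - \mu)$. The claim about $\gamma_n$ now follows from~\eqref{eq:chi_beta_gamma}. By reflection, the seed $\varphi_\mu$ gives an isospectral map in the opposite direction. The two maps are mutually inverse by Lemma~\ref{lem:involution}.
\end{proof}

\subsection{An invariant} \label{ss:invariant}

For $f$ of the form~\eqref{eq:f} put $\omega(f) := 1/h_0$ if $h_0 > 0$ and $\omega(f) := -h$ if $h_0 = 0$. Put also $\omega(\binf_n) := 0$ and
\begin{equation*}
  \sigma(P) := \frac{1}{2} \int_0^\pi q \,\du x - \frac{\ell_f (\ell_f + 1) + \ell_F (\ell_F + 1)}{2\pi} + \omega(f) + \omega(F).
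\end{equation*}

\begin{lemma} \label{lem:sigma}
For every seed, $\sigma(P^*) = \sigma(P)$.
\end{lemma}
\begin{proof}
The first two terms of $\sigma(P)$ form the finite part of $\frac{1}{2} \int_\varepsilon^{\pi - \varepsilon} V \,\du x$, that is, its limit as $\varepsilon \to 0$ after a multiple of $1/\varepsilon$ is discarded. Since $V - V^* = 2w'$, the difference $\sigma(P) - \sigma(P^*)$ is the finite part of
\begin{equation*}
  -w(\varepsilon) + \omega(f) - \omega(f^*)
\end{equation*}
plus the reflected expression at $\pi$. The involution changes the sign of the displayed expression, so in showing that its finite part vanishes we may assume that $v$ lowers at $0$. If $\ind f < 0$, the claim follows from~\eqref{eq:log}. Otherwise $-w(0) = f(\mu)$, and $\omega(f^*) = \omega(f) + f(\mu)$. The last equality is trivial for constant $f$, and for other $f$ it follows by letting $\lambda \to \infty$ in the formula for $\widehat{\boldsymbol{\Theta}}$.
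\end{proof}

\subsection{Characterization of eigenvalues and norming constants} \label{ss:characterization}

Put $L := (M + N)/2$, and write $\ell_2(1/n)$ for any sequence $x_n$ with $\sum |n x_n|^2 < \infty$. Let $\mathcal{D}(M, N)$ be the set of real sequences $\{ \lambda_n, \gamma_n \}_{n \ge 0}$ with $\lambda_0 < \lambda_1 < \ldots$ and $\gamma_n > 0$ such that, for some real $\sigma$ and all large $n$,
\begin{equation} \label{eq:asymptotics}
\begin{aligned}
  \sqrt{\lambda_n} &= n - L + \frac{\sigma}{\pi n} + \ell_2 \left( \frac{1}{n} \right), \\
  \gamma_n &= \frac{\pi}{2} (n - L)^{2M} \left( 1 + \ell_2 \left( \frac{1}{n} \right) \right).
\end{aligned}
\end{equation}
These asymptotics determine $M$ and $N$, so the sets $\mathcal{D}(M, N)$ are pairwise disjoint.

\begin{theorem}[{\cite[Theorems 4.3 and 4.7]{G20}}] \label{thm:characterization}
For all integers $M$ and $N$, the map sending a problem $P$ to its eigenvalues and norming constants is a bijection from $\mathcal{P}(M, N)$ onto $\mathcal{D}(M, N)$, and $\sigma = \sigma(P)$ in~\eqref{eq:asymptotics}.
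\end{theorem}
\begin{proof}
Call this assertion $A(M, N)$. The assertions $A(0, 0)$ and $A(0, -1)$ concern a square integrable potential with a Robin condition at $0$ and a Robin or Dirichlet condition at $\pi$. They are the classical theorems of Gelfand--Levitan--Marchenko theory; see \cite[Chapter 1]{FY01} and also~\cite{M77}. Every pair $(M, N)$ can be reached from one of these two by steps $\pm(1, 1)$ and $\pm(1, -1)$, so it suffices to show that such steps preserve $A$.

The first formula in~\eqref{eq:asymptotics} implies $\lambda_n - \mu = (n - L)^2 (1 + O(n^{-2}))$. Therefore the formulas of Theorem~\ref{thm:main}(i) identify $\mathcal{D}(M+1, N+1)$ with the set of triples consisting of an element of $\mathcal{D}(M, N)$, a number $\mu < \lambda_0$ and a number $\nu > 0$. Theorem~\ref{thm:main} makes the same identification for problems, compatibly with the passage to spectral data. Neither $\sigma$ nor, by Lemma~\ref{lem:sigma}, $\sigma(P)$ changes. Hence $A(M, N)$ is equivalent to $A(M+1, N+1)$.

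For the same reason, multiplication of $\gamma_n$ by $\lambda_n - \mu$ is a bijection between the parts of $\mathcal{D}(M, N)$ and $\mathcal{D}(M+1, N-1)$ where $\lambda_0 > \mu$. Lemma~\ref{lem:isospectral} gives the matching bijection of problems. Since $\mu$ can be taken arbitrarily negative, $A(M, N)$ is equivalent to $A(M+1, N-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBW02} P. A. Binding, P. J. Browne, and B. A. Watson,
\emph{Sturm--Liouville problems with boundary conditions rationally dependent on the eigenparameter. II},
J. Comput. Appl. Math. \textbf{148} (2002), no. 1, 147--168.

\bibitem{B25} N. P. Bondarenko,
\emph{Uniform stability for the inverse Sturm--Liouville problem with eigenparameter-dependent boundary conditions},
arXiv:2502.18289.

\bibitem{C93} R. Carlson,
\emph{Inverse spectral theory for some singular Sturm--Liouville problems},
J. Differential Equations \textbf{106} (1993), no. 1, 121--140.

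\bibitem{C42} R. V. Churchill,
\emph{Expansions in series of non-orthogonal functions},
Bull. Amer. Math. Soc. \textbf{48} (1942), 143--149.

\bibitem{C55} M. M. Crum,
\emph{Associated Sturm--Liouville systems},
Quart. J. Math. Oxford Ser. (2) \textbf{6} (1955), 121--127.

\bibitem{D78} P. A. Deift,
\emph{Applications of a commutation formula},
Duke Math. J. \textbf{45} (1978), no. 2, 267--310.

\bibitem{FY01} G. Freiling and V. Yurko,
\emph{Inverse Sturm--Liouville problems and their applications},
Nova Science Publishers, Huntington, NY, 2001.

\bibitem{G19} N. J. Guliyev,
\emph{Schr\"{o}dinger operators with distributional potentials and boundary conditions dependent on the eigenvalue parameter},
J. Math. Phys. \textbf{60} (2019), no. 6, 063501. arXiv:1806.10459.

\bibitem{G17} N. J. Guliyev,
\emph{Essentially isospectral transformations and their applications},
Ann. Mat. Pura Appl. (4) \textbf{199} (2020), no. 4, 1621--1648. arXiv:1708.07497.

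\bibitem{G20} N. J. Guliyev,
\emph{Inverse square singularities and eigenparameter dependent boundary conditions are two sides of the same coin},
Q. J. Math. \textbf{74} (2023), no. 3, 889--910. arXiv:2001.00061.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'{o}lya,
\emph{Inequalities}, 2nd ed.,
Cambridge University Press, Cambridge, 1952.

\bibitem{KST10} A. Kostenko, A. Sakhnovich, and G. Teschl,
\emph{Inverse eigenvalue problems for perturbed spherical Schr\"{o}dinger operators},
Inverse Problems \textbf{26} (2010), no. 10, 105013. arXiv:1004.4175.

\bibitem{KST12} A. Kostenko, A. Sakhnovich, and G. Teschl,
\emph{Commutation methods for Schr\"{o}dinger operators with strongly singular potentials},
Math. Nachr. \textbf{285} (2012), no. 4, 392--410. arXiv:1010.4902.

\bibitem{M77} V. A. Marchenko,
\emph{Sturm--Liouville operators and applications},
AMS Chelsea Publishing, Providence, RI, 2011.

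\bibitem{PS24} M. Piorkowski and J. Stanfill,
\emph{Finer limit circle/limit point classification for Sturm--Liouville operators},
arXiv:2407.04847.

\end{thebibliography}
\end{document}
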